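\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ib}{{\boldsymbol{i}}}
\newcommand{\jb}{{\boldsymbol{j}}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A proof by time averaging of the Nekhoroshev type theorem for the nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

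\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faou and Gr\'ebert on the long time stability of small analytic solutions of
$$
iu_t=-\Delta u+V\star u+\partial_{\bar u}g(u,\bar u),\qquad x\in\T^d,
$$
for almost every convolution potential $V$. No normal form is estimated. We average each action in time along the solution, against an explicit probability measure, and read from the Picard series that this average is almost conserved. For data of size $\eps$ the argument reaches times $\exp(c|\ln\eps|^2/\ln|\ln\eps|)$, which exceed those of the original statement.
\end{abstract}

\tableofcontents

\section{Introduction and statements}

This note concerns small solutions of
\begin{equation}\label{nls}
iu_t=-\Delta u+V\star u+\partial_{\bar u}g(u,\bar u),\qquad x\in\T^d=(\R/2\pi\Z)^d,\quad t\in\R .
\end{equation}
The function $g$ is holomorphic near $0\in\C^2$, its Taylor series starts in degree three or more, and $g(z,\bar z)$ is real. Neither gauge invariance nor reversibility is assumed.

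For typical $V$, Bambusi and Gr\'ebert \cite{BG06} showed that data of size $\eps$ in a high Sobolev norm stay small for times $\eps^{-r}$. For analytic data, Faou and Gr\'ebert \cite{FG} reached times $\exp(\sigma|\ln\eps|^{1+\beta})$ for every $\beta<1$. Gevrey data on the circle were later treated by Biasco, Massetti and Procesi \cite{BMP}. The scale $\exp(c|\ln\eps|^2/\ln|\ln\eps|)$, put forward by Bourgain \cite{Bou}, was obtained by Bernier and Gr\'ebert \cite{BeG} for multipliers that are constant on dyadic blocks, and by Yu and Li \cite{YL} on the circle. The proofs in \cite{FG,BMP,BeG,YL} share one plan: a Birkhoff normal form of order $r$ is built in infinite dimension, all constants are followed as $r$ grows, and $r$ is optimized. Our purpose is to prove the theorem of \cite{FG} without this construction.

Fix $m>d/2$ and $R>0$. Let $\Wc_m$ be the probability space of potentials $V=\sum_{a\in\Z^d}v_ae^{ia\cdot x}$ whose coefficients are real, independent, and uniformly distributed on the intervals
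$$
|v_a|\le \tfrac R2(1+|a|)^{-m}.
$$
The convolution is normalized by $V\star e^{ia\cdot x}=v_ae^{ia\cdot x}$. Let $\Ac_\rho$ consist of the periodic functions that are holomorphic for $|\mathrm{Im}\,x|<\rho$ and continuous up to the boundary, and write $|\cdot|_\rho$ for the supremum norm on this strip.

\begin{theorem}\label{main}
There is a set $\Vc\subset\Wc_m$ of full measure with the following property. For $V\in\Vc$ and $\rho>0$ there are $c,C,\eps_0>0$ such that, if $u_0\in\Ac_{2\rho}$ and $0<|u_0|_{2\rho}=\eps\le\eps_0$, the solution $u(t)=\sum_a\xi_a(t)e^{ia\cdot x}$ of \eqref{nls} with $u(0)=u_0$ is defined for
\begin{equation}\label{time}
|t|\le\exp\Big(c\,\frac{|\ln\eps|^2}{\ln|\ln\eps|}\Big),
\end{equation}
and for these times
\begin{equation}\label{mainest}
|u(t)|_\rho\le C\eps,\qquad \sum_{a\in\Z^d}e^{\rho|a|}\big||\xi_a(t)|-|\xi_a(0)|\big|\le\eps^{3/2}.
\end{equation}
\end{theorem}

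Given $\beta<1$ and $\sigma>0$, the time in \eqref{time} exceeds $\eps^{-\sigma|\ln\eps|^\beta}$ for small $\eps$. Since also $|u|_{\rho/2}\le|u|_\rho$, Theorem \ref{main} contains \cite[Theorem 1.1]{FG}, where $\sigma=\min\{1/8,\rho/2\}$.

The proof rests on three observations.
\begin{itemize}
\item The Picard series of the solution converges geometrically up to time $T=\eps^{-1/4}$. This is local theory, with no small divisors, and it bounds all our error terms.
\item Up to a very small error, $|\xi_a(t)|^2$ is on this interval a finite combination of functions $t^qe^{-i\lambda t}$. The part with $\lambda=0$ is constant. This algebraic fact is the only use of the Hamiltonian structure. It follows from Birkhoff's classical theorem in finite dimension, without any estimate.
\item The terms with $\lambda\ne0$ are removed exactly by averaging repeatedly over their periods $2\pi/|\lambda|$. Small divisors are estimated once, to check that these periods add up to less than $T$.
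\end{itemize}
The averaged actions therefore hardly change in unit time, and it remains to add up the changes. Compared with \cite{FG}, we need no estimates of Poisson brackets, no induction on the size of generating functions, no remainder of a Lie series, no change of variables in infinite dimension, and no study of the flow of a partial normal form.

Several ingredients are borrowed. From \cite{FG} we take the $\ell^1$ setting, the use of momentum conservation, and the fact that terms of the equation with two high frequency factors are negligible. We build this last fact into the weight, much as Gevrey weights do in \cite{BMP,YL}. The non resonance condition, and the scheme of its proof in the Appendix, come from \cite{BG06,FG}. Power series solutions of NLS appear in Christ \cite{Ch}. Almost invariants were constructed without changes of variables by Giorgilli \cite{Gi} in finite dimension, and by Gauckler and Lubich \cite{GL} for NLS over polynomial times. Compositions of periodic averagings, along unperturbed flows, are used by Bounemoura and Niederman \cite{BN}. The closest method we know is that of Gelfreich and Vieiro \cite{GV}. They prove Nekhoroshev's theorem for finite dimensional maps from weighted averages of iterates, and they too turn a formal identity into an estimate by analyticity. Their averages produce an interpolating vector field, while ours remove prescribed frequencies from the actions.

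\section{Setting and Hypothesis}

\subsection{Fourier variables and multi-indices}

Let $\Zc=\Z^d\times\{\pm1\}$. For $u=\sum\xi_ae^{ia\cdot x}$ we list the Fourier coefficients of $u$ and $\bar u$ as
$$
z_{(a,+)}=\xi_a,\qquad z_{(a,-)}=\overline{\xi_{-a}},\qquad\text{so that}\quad z_{-j}=\overline{z_j}\quad(j\in\Zc).
$$
The actions are $I_a=|\xi_a|^2$ and the linear frequencies are $\omega_a=|a|^2+v_a$.

A \emph{word} of length $n\ge1$ is a multi-index $\jb=(j_1,\dots,j_n)\in\Zc^n$. Its letters are always written $j_\ell=(a_\ell,\delta_\ell)$. Its monomial, momentum and frequency are
$$
z_\jb=z_{j_1}\cdots z_{j_n},\qquad \Mc(\jb)=\sum_\ell a_\ell,\qquad
\Omega(\jb)=\sum_\ell\delta_\ell\,\omega_{\delta_\ell a_\ell}=\sum_{b\in\Z^d}k_b(\jb)\,\omega_b ,
$$
where $k_b(\jb)$ is the degree of $z_\jb$ in $\xi_b$ minus its degree in $\bar\xi_b$. The word is \emph{resonant} if all $k_b(\jb)$ vanish, that is, if $z_\jb$ is a product of actions. Concatenation is denoted by $\jb\kb$. A \emph{contraction} of $\jb$ is obtained by cutting $\jb$ into consecutive blocks and replacing each block by one letter with the same momentum and either sign.

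Expanding $-i\partial_{\bar u}g$ and its conjugate in Taylor series, we write \eqref{nls} as
\begin{equation}\label{sys}
\dot z_j=-i\Omega(j)z_j+\sum_{p\ge2}\ \sum_{\jb\in\Zc^p,\ \Mc(\jb)=a}g^{\delta}_{\delta_1,\dots,\delta_p}\,z_\jb,\qquad j=(a,\delta).
\end{equation}
By Cauchy's estimates, $|g^\delta_{\delta_1,\dots,\delta_p}|\le M^p$ for some $M\ge1$, which we take so large that $g$ is holomorphic on the bidisc of radius $1/M$. Reversing all signs conjugates these coefficients.

\subsection{The norm}

Let an integer $r\ge1$ and a real number $N\ge2$ be given; they will be chosen in Section \ref{sec:boot}. We use the single norm
$$
\|u\|=\sum_{a\in\Z^d}w_a|\xi_a|,\qquad w_a=\exp\Big(\rho|a|+\frac\rho2\min(|a|,N)\Big).
$$
Since $w_{a+b}\le w_aw_b$, this is an algebra norm, and
\begin{equation}\label{alg}
\sum_{\jb\in\Zc^n}w_{\Mc(\jb)}|z_\jb|\le\sum_{\jb\in\Zc^n}w_{a_1}\cdots w_{a_n}|z_\jb|=(2\|u\|)^n .
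\end{equation}
Solutions are understood to be continuous for this norm and to satisfy Duhamel's formula. The nonlinearity is Lipschitz near $0$, so small solutions are unique.

Call a word \emph{principal} if its length is at most $r$ and $\sum_\ell\min(|a_\ell|,N)<2N$. When the second condition fails, the definition of $w$ gives
\begin{equation}\label{gain}
w_{\Mc(\jb)}\le e^{\rho\sum_\ell|a_\ell|+\rho N/2}\le e^{-\rho N/2}\,w_{a_1}\cdots w_{a_n}.
\end{equation}

\subsection{Non resonance condition}

The following statement, proved in the Appendix, defines the set $\Vc$. From now on $V\in\Vc$ is fixed.

\begin{proposition}\label{NR}
For almost every $V\in\Wc_m$, all non resonant words have $\Omega(\jb)\ne0$, and there is $\nu>0$ such that
$$
|\Omega(\jb)|\ge L^{-\nu n}
$$
whenever $L\ge2$ and $\jb\in\Zc^n$ is non resonant, has zero momentum, and has at most two letters with $|a_\ell|>L$.
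\end{proposition}

\subsection{Absence of secular terms}

Let $S=-S\subset\Z^d$ be finite. Keeping only the modes of $S$ in \eqref{sys} gives the finite dimensional system $\dot\xi_b=-i\,\partial H/\partial\bar\xi_b$, with real Hamiltonian
$$
H=\sum_{b\in S}\omega_bI_b+(2\pi)^{-d}\int_{\T^d}g(u,\bar u)\,\dd x,\qquad u=\sum_{b\in S}\xi_be^{ib\cdot x}.
$$
For each $t\in\R$, its flow $\Phi_H^t$ is analytic in $(\xi,\bar\xi)$ near the origin.

\begin{lemma}\label{secular}
For $a\in S$, each Taylor coefficient of $I_a\circ\Phi^t_H$ at the origin is a constant plus a finite linear combination of functions $t^qe^{-i\lambda t}$ with $\lambda\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix a degree $n$. By Birkhoff's theorem there are a local analytic symplectic map $\Psi$ fixing $0$ and a real polynomial $Z(I)=\sum\omega_bI_b+O(|I|^2)$ such that $H\circ\Psi=Z(I)+O(|\xi|^{n+2})$. Indeed, if $\sum Q_\jb z_\jb$ is the non resonant part of lowest degree, the time one flow of the real Hamiltonian $\sum iQ_\jb z_\jb/\Omega(\jb)$ cancels it and otherwise changes only higher degrees; one repeats this finitely many times.

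For each $t$, the functions $I_a\circ\Phi_H^t$ and $(I_a\circ\Psi)\circ\Phi_Z^t\circ\Psi^{-1}$ then agree up to degree $n$. Expand $I_a\circ\Psi$ in monomials, and note that
$$
z_\jb\circ\Phi_Z^t=z_\jb\,e^{-i\Omega(\jb)t}\exp\Big(-it\sum_bk_b(\jb)\big(\partial_bZ(I)-\omega_b\big)\Big).
$$
For resonant $\jb$ this does not depend on $t$. For other $\jb$, each Taylor coefficient is a polynomial in $t$ times $e^{-i\Omega(\jb)t}$, and $\Omega(\jb)\neq0$. Composing with $\Psi^{-1}$ only takes finite linear combinations of these coefficients, with factors independent of $t$.
\end{proof}

\section{Proof of the main Theorem}

\subsection{Recursive equation}

Let $z$ denote the Fourier variables of the initial datum. We seek the solution of \eqref{sys} as a Picard series
\begin{equation}\label{series}
z_{(a,\delta)}(t)=\sum_{\Mc(\jb)=a}c^\delta_\jb(t)\,z_\jb .
\end{equation}
Duhamel's formula dictates the coefficients. For one letter, $c^\delta_{j_1}(t)=\mathbf 1_{\delta=\delta_1}e^{-i\Omega(j_1)t}$. For a word $\jb$ of length $n\ge2$, with $j=(\Mc(\jb),\delta)$,
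\begin{equation}\label{rec}
c^\delta_\jb(t)=\sum_{p=2}^n\ \sum_{\jb=\jb_1\cdots\jb_p}\ \sum_{\sigma\in\{\pm1\}^p}g^\delta_{\sigma_1,\dots,\sigma_p}\int_0^te^{-i\Omega(j)(t-s)}\prod_{\ell=1}^pc^{\sigma_\ell}_{\jb_\ell}(s)\,\dd s ,
\end{equation}
where the second sum runs over the cuttings of $\jb$ into $p$ consecutive blocks.

\begin{lemma}\label{picard}
There is $K\ge1$, depending only on $g$, such that for all $T\ge1$:
\begin{itemize}
\item[(i)] if $\jb\in\Zc^n$ and $|t|\le T$, then $|c^\delta_\jb(t)|\le(KT)^{n-1}$;
\item[(ii)] if $\jb\in\Zc^n$, then $c_\jb^\delta$ is a linear combination of the functions $t^qe^{-i\Omega(\ib)t}$, where $q<n$ and $\ib$ is a contraction of $\jb$;
\item[(iii)] if $2KT\|u(0)\|\le1/2$, the solution exists on $[-T,T]$ and is given there by \eqref{series}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Induction in \eqref{rec} gives $|c^\delta_\jb(t)|\le b_nT^{n-1}$, where
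$$
b_1=1,\qquad b_n=\sum_{p\ge2}(2M)^p\sum_{n_1+\dots+n_p=n}b_{n_1}\cdots b_{n_p}.
$$
The series $y=\sum b_nx^n$ solves $y-\sum_{p\ge2}(2My)^p=x$, so it converges near $0$ by the inverse function theorem. Hence $b_n\le K^{n-1}$ for some $K\ge4M$.

(ii) By induction, the product in \eqref{rec} is a combination of functions $s^qe^{-i\Omega(\ib)s}$, with $q\le n-p\le n-2$ and $\ib$ a contraction of $\jb$. Integration raises the degree by at most one. The only frequency it can add is $\Omega(j)$, and $j$ is a contraction of $\jb$.

(iii) By (i) and \eqref{alg}, the series \eqref{series} converges absolutely in norm, uniformly on $[-T,T]$, with bound $4\|u(0)\|\le1/(4M)$. It may therefore be substituted in Duhamel's formula, which it satisfies by \eqref{rec}. The relation $z_{-j}(t)=\overline{z_j(t)}$ holds because \eqref{rec} gives $c^{-\delta}_{-\jb}=\overline{c^\delta_\jb}$.
\end{proof}

In particular,
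\begin{equation}\label{action}
|\xi_a(t)|^2=\sum_{\Mc(\jb)=a,\ \Mc(\kb)=-a}c^+_\jb(t)\,c^-_\kb(t)\,z_{\jb\kb}.
\end{equation}

\subsection{Averaging result}

We first select finitely many terms in \eqref{action}. For $a\in\Z^d$, let $\Fc_a$ be the set of words of zero momentum and length at most $2r$ such that, for some positions $p$ and $p'$, possibly equal,
\begin{equation}\label{F}
\sum_\ell\big|a_\ell-a\mathbf 1_{\ell=p}+a\mathbf 1_{\ell=p'}\big|\le8N .
\end{equation}
This set is stable under permutation of the letters. By the triangle inequality it is also stable under contraction: take as new positions the blocks containing $p$ and $p'$. Moreover,
\begin{equation}\label{princ}
\jb,\kb\ \text{principal},\quad\Mc(\jb)=a=-\Mc(\kb)\quad\Longrightarrow\quad\jb\kb\in\Fc_a .
\end{equation}
Indeed, let $|a_p|$ be largest among the letters of $\jb$. The other letters have $|a_\ell|<N$, so $|a_p-a|\le\sum_{\ell\ne p}|a_\ell|<2N$. Thus $\jb$ contributes less than $4N$ to \eqref{F}, and so does $\kb$.

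Let $P_a(t)$ be the sum of the terms of \eqref{action} with $\jb\kb\in\Fc_a$.

\begin{lemma}\label{filter}
There is $\kappa>0$, depending only on $\nu$ and $d$, with the following property. For each $a\in\Z^d$ there is a probability measure $\mu_a$ on $[0,N^{\kappa r}-1]$, independent of the initial datum, such that $\int P_a(t+s)\,\dd\mu_a(s)$ does not depend on $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{picard}(ii) and stability under contraction, $P_a$ is a combination of the linearly independent functions $t^qe^{-i\lambda t}$, with $q<2r$ and $\lambda\in\Omega(\Fc_a)$.

Its part with $\lambda=0$ is constant. To see this, truncate \eqref{sys} to $S=\{|b|\le8N+2|a|\}$. The Picard series of the truncated system obeys the same recursion, except that words with momentum outside $S$ get the coefficient $0$. Every block of a word of $\Fc_a$ has its momentum in $S$, so $P_a$ is unchanged. As $\Fc_a$ is stable under permutation, the coefficient of a monomial in $P_a$ is its full Taylor coefficient in $I_a\circ\Phi_H^t$, and Lemma \ref{secular} applies.

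Now let $\Lambda=\Omega(\Fc_a)\setminus\{0\}$. Define $\mu_a$ as the convolution, over all $\lambda\in\Lambda$, of $2r$ copies of the uniform probability on $[0,2\pi/|\lambda|]$ (the Dirac mass at $0$ if $\Lambda$ is empty). Its Fourier transform vanishes to order at least $2r$ at each $\lambda\in\Lambda$. Hence
$$
\int(t+s)^qe^{-i\lambda(t+s)}\,\dd\mu_a(s)=0\qquad(\lambda\in\Lambda,\ q<2r),
$$
and only the constant survives in the average of $P_a$.

It remains to bound the support. By \eqref{F}, $\#\Lambda\le\#\Fc_a\le(2r)^3\big(2(16N+1)^d\big)^{2r}$. By Proposition \ref{NR} with $L=8N$, every $\lambda\in\Lambda$ has $|\lambda|\ge(8N)^{-2\nu r}$. So the support has length at most $4\pi r\,\#\Lambda\,(8N)^{2\nu r}$. This is at most $N^{\kappa r}-1$ for all $r\ge1$ and $N\ge2$ if $\kappa$ is large enough.
\end{proof}

Along a solution, define the \emph{averaged actions}
$$
J_a(t)=\int|\xi_a(t+s)|^2\,\dd\mu_a(s).
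$$

\begin{proposition}\label{step}
Let $T\ge N^{\kappa r}$ and $h>0$ satisfy $\theta:=2KTh\le1/2$. If $\|u(t_0)\|\le h$, the solution exists for $|t-t_0|\le T$, and
\begin{align}
\sum_aw_a\Big|\sqrt{J_a(t_0)}-|\xi_a(t_0)|\Big|&\le4\theta h,\label{close}\\
\sum_aw_a\Big|\sqrt{J_a(t)}-\sqrt{J_a(t_0)}\Big|&\le8h\big(\theta^r+e^{-\rho N/2}\big)^{1/2}\qquad\text{for }|t-t_0|\le1.\label{drift}
\end{align}
\end{proposition}

\begin{proof}
We may take $t_0=0$. Existence is Lemma \ref{picard}(iii). Put
$$
A_a=\sum_{n\ge1}\ \sum_{\jb\in\Zc^n,\ \Mc(\jb)=a}(KT)^{n-1}|z_\jb| .
$$
Let $A_a'$ be the part of this sum with $n\ge2$, and $B_a$ the part coming from words that are not principal. These quantities are even in $a$, since $|z_{-\jb}|=|z_\jb|$. By \eqref{alg}, words of length $n$ contribute at most $2h\theta^{n-1}$ to $\sum w_aA_a$. Using also \eqref{gain}, we get
\begin{equation}\label{AB}
\sum_aw_aA_a\le4h,\qquad\sum_aw_aA'_a\le4\theta h,\qquad\sum_aw_aB_a\le4h\big(\theta^r+e^{-\rho N/2}\big).
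\end{equation}

The linear term of $\xi_a(s)$ has modulus $|\xi_a(0)|$, so $\big||\xi_a(s)|-|\xi_a(0)|\big|\le A_a'$ for $|s|\le T$. The triangle inequality in $L^2(\mu_a)$ gives $\big|\sqrt{J_a(0)}-|\xi_a(0)|\big|\le A'_a$, and \eqref{close} follows.

By \eqref{princ}, in each term of \eqref{action} left out of $P_a$, one of $\jb,\kb$ is not principal. Therefore
$$
\big||\xi_a(s)|^2-P_a(s)\big|\le2A_aB_a\qquad(|s|\le T).
$$
The average of $P_a$ is constant by Lemma \ref{filter}, so $|J_a(t)-J_a(0)|\le4A_aB_a$ for $|t|\le1$. Hence $\big|\sqrt{J_a(t)}-\sqrt{J_a(0)}\big|\le2\sqrt{A_aB_a}$, and \eqref{drift} follows from \eqref{AB} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Bootstrap argument}\label{sec:boot}

Let $|u_0|_{2\rho}=\eps$. Shifting the contour of integration gives $|\xi_a(0)|\le\eps e^{-2\rho|a|}$. Since $w_a\le e^{3\rho|a|/2}$, we have $\|u_0\|\le C_0\eps$ with $C_0=\sum_ae^{-\rho|a|/2}$, whatever the value of $N$. Choose
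$$
h=2C_0\eps,\qquad T=\eps^{-1/4},\qquad N=|\ln\eps|^2,\qquad r=\Big\lfloor\frac{|\ln\eps|}{4\kappa\ln N}\Big\rfloor .
$$
Then $N^{\kappa r}\le T$ and $r|\ln\eps|=o(N)$. For small $\eps$ we thus have
$$
r\ge8,\qquad\theta=4KC_0\eps^{3/4}\le\eps^{1/2}\le\tfrac12,\qquad e^{-\rho N/2}\le\eps^{r/2},
$$
and the right side of \eqref{drift} is at most $12h\eps^{r/4}$.

Suppose that $|t|\le\eps^{-r/8}$ and that the solution exists, with $\|u\|\le h$, between the times $0$ and $t$. Apply \eqref{close} at both ends, and \eqref{drift} on at most $|t|+1$ intervals of length at most one. For small $\eps$ this gives
\begin{equation}\label{final}
\sum_aw_a\big||\xi_a(t)|-|\xi_a(0)|\big|\le8\theta h+24h\eps^{r/8}\le\eps^{3/2},
\end{equation}
because the middle expression is $O(\eps^{7/4})$. In particular $\|u(t)\|\le C_0\eps+\eps^{3/2}<h$. The solution extends by a time $T$ from any point where $\|u\|\le h$. By continuity, it therefore exists and satisfies \eqref{final} for all $|t|\le\eps^{-r/8}$.

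Since $e^{\rho|a|}\le w_a$ and $|u|_\rho\le\|u\|$, we obtain \eqref{mainest} with $C=2C_0$. Finally $r\ge|\ln\eps|/(16\kappa\ln|\ln\eps|)$, so the interval $|t|\le\eps^{-r/8}$ contains \eqref{time} with $c=1/(128\kappa)$. Theorem \ref{main} is proved. \qed

\appendix
\section{Proof of the non resonance condition}

For a word $\jb$ put $\langle\jb\rangle=\prod_\ell(2+|a_\ell|)$. Fix $\tau>m$ so large that $\sum_{(a,\delta)\in\Zc}(2+|a|)^{m-\tau}\le1/2$. Then $\sum_\jb\langle\jb\rangle^{m-\tau}\le1$, where the sum is over words of all lengths.

\begin{lemma}\label{dio}
For almost every $V$ there is $\gamma\in(0,1]$ such that $\dist(\Omega(\jb),\Z)\ge\gamma\langle\jb\rangle^{-\tau}$ for all non resonant words $\jb$.
\end{lemma}

\begin{proof}
Choose $b$ with $k_b(\jb)\ne0$ and fix all coefficients of $V$ except $v_b$. Then $\Omega(\jb)$ is uniformly distributed on an interval of length $l\ge R\langle\jb\rangle^{-m}$. The points of this interval within $\eta$ of $\Z$ have measure at most $2\eta(l+1)$, hence probability at most $2\eta(1+R^{-1})\langle\jb\rangle^m$. Take $\eta=\gamma\langle\jb\rangle^{-\tau}$ and sum over $\jb$. The claim fails for a given $\gamma$ with probability at most $2\gamma(1+R^{-1})$, which tends to $0$ with $\gamma$.
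\end{proof}

\begin{proof}[Proof of Proposition \ref{NR}]
Let $V$ and $\gamma$ be as in Lemma \ref{dio}. The first assertion is then clear. Fix $s\ge1$ with $2^{sm-2\tau}\ge\max(1,2R/\gamma)$. Given $\jb\in\Zc^n$ and $L$ as in the second assertion, put
$$
L_*=L^{sn},\qquad\eta=\gamma L^{-2\tau n},\qquad\text{so that}\quad RL_*^{-m}\le\eta/2 .
$$
Order the letters so that $|a_1|\ge|a_2|\ge\cdots$. Then $2+|a_\ell|\le L^2$ for $\ell\ge3$.

If $n=1$ or $|a_2|\le L_*$, zero momentum gives $|a_1|\le nL_*$. Hence $\langle\jb\rangle\le(2+nL_*)^2L^{2n}\le L^{(2s+4)n}$, and Lemma \ref{dio} yields $|\Omega(\jb)|\ge\gamma L^{-(2s+4)\tau n}$.

Otherwise $|a_1|\ge|a_2|>L_*$. With $\jb'=(j_3,\dots,j_n)$ we have
$$
\big|\Omega(\jb)-\Omega(\jb')-\delta_1|a_1|^2-\delta_2|a_2|^2\big|\le RL_*^{-m}\le\eta/2 .
$$
If $\jb'$ is non resonant, Lemma \ref{dio} gives $\dist(\Omega(\jb'),\Z)\ge\eta$, so $|\Omega(\jb)|\ge\eta/2$. If $\jb'$ is resonant or empty, its frequency and momentum vanish, so $a_2=-a_1$. Then $\delta_2=\delta_1$, since $\jb$ is non resonant, and $|\Omega(\jb)|\ge2|a_1|^2-\eta/2\ge1$.

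In every case $|\Omega(\jb)|\ge\frac\gamma2L^{-(2s+4)\tau n}$. As $L^n\ge2$, we may take $\nu=(2s+4)\tau+\log_2(2/\gamma)$.
\end{proof}

\end{document}
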